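\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Sum rules for spectral matrix measures by semicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give one elementary proof of two sum rules for matrix-valued measures: that of Damanik, Killip and Simon for the semicircle law, and that of Gamboa, Nagel and Rouault for the Marchenko-Pastur law. Lower semicontinuity of the entropy is known to give one inequality in such identities. We show that it also gives the other, when applied to a second sequence of measures. What remains is the min-max principle and the factorization of one polynomial. Neither step-by-step sum rules nor large deviations are needed.
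\end{abstract}

\noindent{\bf Keywords:} Sum rules, block Jacobi matrices, relative entropy, Bernstein-Szeg\H{o} approximation, Marchenko-Pastur law.

\section{Introduction}

The Szeg\H{o}-Verblunsky theorem computes the entropy of a measure on the unit circle from its recursion coefficients. Killip and Simon \cite{KS} found its counterpart on the real line. There the entropy is taken relative to the semicircle law
\[
\SC(dx)=\frac{\sqrt{4-x^2}}{2\pi}\,dx\qquad(|x|\le2),
\]
and each eigenvalue outside $[-2,2]$ adds a term. Damanik, Killip and Simon \cite{DKS} extended this identity to $p\times p$ matrix measures. Gamboa, Nagel and Rouault, in \cite{GNR1} for $p=1$ and in \cite{GNR2} for all $p$, reproved it and discovered a companion for the Marchenko-Pastur law
\[
\MP(\tau)(dx)=\frac{\sqrt{(\tau^+-x)(x-\tau^-)}}{2\pi\tau x}\,dx\qquad(\tau^-<x<\tau^+),
\]
where $0<\tau\le1$ and $\tau^\pm=(1\pm\sqrt\tau)^2$. These two matrix sum rules are the main theorems of \cite{GNR2}. We prove both in full, including the cases where the two sides are infinite and the case $\tau=1$.

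There are two established methods. The analytic one \cite{KS,SZ,S04,DKS,S11} obtains the inequality ``spectral side $\le$ coefficient side'' by truncating the Jacobi matrix and using the semicontinuity of the entropy. The reverse inequality comes from a step-by-step sum rule, which requires control up to the boundary of a Weyl function that may have infinitely many zeros and poles. The recent proof of Missaoui \cite[Section 7]{M} keeps this scheme and treats the boundary limit by a computation on ellipses. The probabilistic method \cite{GNR1,GNR2,BSZ} proves two large deviation principles for the spectral measure of a random matrix and equates their rates. For the matrix Marchenko-Pastur rule it is the only proof we know of.

Here is our argument for the entropy term. Let $\Sigma^{(n)}$ be the measure obtained from $\Sigma$ by making the Jacobi matrix free after the $n$-th block, and let $\Sigma_\SC=\SC\cdot\one$. A combination $q_n$ of two consecutive orthonormal polynomials satisfies $q_n^*\Sigma^{(n)}q_n=\Sigma_\SC$ on $(-2,2)$. Conjugation by $q_n$ shifts the entropy $\K$ of every measure by the same amount, so
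\begin{equation}\label{balance}
\K(\Sigma^{(n)})+\K(q_n^*\Sigma q_n)=\K(\Sigma)+\K(\Sigma_\SC).
\end{equation}
If the recursion coefficients tend to the free ones, the two measures on the left converge to the two on the right. By semicontinuity, neither term on the left is asymptotically smaller than its partner on the right. Since the sums agree, both terms converge. This observation replaces the step-by-step sum rule. It does not depend on the reference measure, so the two sum rules are proved together.

The other ingredients have precedents. Truncation and the semicontinuity of the entropy come from \cite{KS}. Nazarov, Peherstorfer, Volberg and Yuditskii \cite{NPVY} used them, for $p=1$, with polynomial multiples of $\SC$ as reference measures. The function $q_n$ is the Jost function of the truncation up to a scalar factor, and its relation to $\Sigma^{(n)}$ is the Bernstein-Szeg\H{o} formula (see \cite{DS,Ko}). Lemma \ref{weak} is a form of Nevai's weak limits \cite{N}, and is analogous to $|\varphi_n|^2d\mu\to d\theta/2\pi$ on the circle \cite{S05}. In the semicircle case, Proposition \ref{finite} is the matrix form of the finite rank sum rule of \cite{Case,KS}. Our contribution is the use of \eqref{balance}, which we have not seen elsewhere. All these ingredients are proved below. Beyond textbook analysis, we assume only the spectral theorem recalled in Section \ref{construction}. The large deviation principles of \cite{GNR2} are neither used nor reproved.

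Section \ref{sec2} fixes notation and states the sum rules. Section \ref{sec3} introduces the truncations and states two propositions about them, from which Section \ref{sec4} deduces the sum rules. The propositions are proved in Sections \ref{sec5} and \ref{sec6}, and semicontinuity in the Appendix.

\section{Matrix orthogonal polynomials and block Jacobi matrices}\label{sec2}

\subsection{Construction}\label{construction}

Let $\Sigma$ be a nonnegative $p\times p$ matrix measure on $\R$ with finite moments and $\Sigma(\R)=\one$. We assume it nontrivial: $\tr\int P^*d\Sigma\,P>0$ for every matrix polynomial $P\ne\zero$. Its monic right orthogonal polynomials $P_n$ and its orthonormal polynomials $p_n=P_n\kappa_n$, with $p_0=\one$ and $p_{-1}=\zero$, satisfy
\begin{align}
xP_n&=P_{n+1}+P_nu_n+P_{n-1}v_n,\nonumber\\
xp_n&=p_{n+1}A_{n+1}^*+p_nB_{n+1}+p_{n-1}A_n.\label{rec}
\end{align}
Comparing the two recursions gives
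\begin{equation}\label{kappa}
B_{n+1}=\kappa_n^{-1}u_n\kappa_n,\qquad A_n=\kappa_{n-1}^{-1}v_n\kappa_n,\qquad A_n^*=\kappa_n^{-1}\kappa_{n-1}.
\end{equation}
The $B_n$ are Hermitian and the $A_n$ are invertible. They form the block Jacobi matrix
\[
J=\begin{pmatrix}B_1&A_1&\\A_1^*&B_2&\ddots\\&\ddots&\ddots\end{pmatrix},
\]
whose upper left corner of $n\times n$ blocks is denoted by $J_n$. The possible choices of $(\kappa_n)$ correspond to conjugating $J$ by block diagonal unitaries with first block $\one$. One choice makes all $A_n$ positive definite.

We use the spectral theorem in the following form \cite[Section 2]{DPS}. Every bounded $J$ of this shape comes from a unique $\Sigma$, and $J$ is bounded exactly when $\Sigma$ has compact support. In that case $\xi\mapsto\sum_kp_{k-1}\xi_k$ is a unitary map from $\ell^2(\mathbb N;\C^p)$ onto $L^2(\Sigma;\C^p)$ which turns $J$ into multiplication by $x$. Thus the spectrum of $J$ is the support of $\Sigma$, $\dim\ker(J-\lambda)=\operatorname{rank}\Sigma(\{\lambda\})$, and for continuous scalar $f$
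\begin{equation}\label{calc}
\int f\,p_{j-1}^*\,d\Sigma\,p_{k-1}=f(J)_{jk}.
\end{equation}
The free matrix $J_\SC$, with $A_k\equiv\one$ and $B_k\equiv\zero$, has measure $\Sigma_\SC$.

\subsection{Measures on $[0,\infty)$}\label{halfline}

Suppose $J\ge0$ and fix $\tau\in(0,1]$. If $\xi$ is finitely supported and $\langle\xi,J\xi\rangle=0$, then $J\xi=0$, and $\xi=0$ because the $A_k$ are invertible. So every $J_n$ is positive definite, and block Cholesky factorization gives
\[
J=XX^*,\qquad X=\begin{pmatrix}D_1&&\\ \sqrt\tau\,C_1&D_2&\\&\ddots&\ddots\end{pmatrix}
\]
with invertible $D_k,C_k$. We may replace $X$ by $UXV$, where $U,V$ are block diagonal unitaries and $U_1=\one$. Choosing $V_1,U_2,V_2,\dots$ in turn by polar decomposition, we make $D_1,C_1,D_2,\dots$ positive definite. Then, with $C_0=\zero$,
\begin{equation}\label{chol}
A_k=\sqrt\tau\,D_kC_k,\qquad B_k=D_k^2+\tau C_{k-1}^2.
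\end{equation}
The parameters $\zeta_k$ of Dette and Studden \cite{DeSt} are determined recursively by $\zeta_0=\zero$, $u_k=\zeta_{2k}+\zeta_{2k+1}$ and $v_k=\zeta_{2k-1}\zeta_{2k}$. By \eqref{kappa} and \eqref{chol}, these equations are solved by
\begin{equation}\label{zeta}
\zeta_{2k-1}=\kappa_{k-1}D_k^2\kappa_{k-1}^{-1},\qquad \zeta_{2k}=\tau\,\kappa_kC_k^2\kappa_k^{-1}.
\end{equation}

\subsection{Sum rules}

Let $\sigma$ be a scalar probability measure and $\Pi$ a finite nonnegative matrix measure, with Lebesgue decomposition $\Pi=h\sigma+\Pi^s$. Set
\[
\K(\sigma\cdot\one\,|\,\Pi)=-\int\log\det h\,d\sigma .
\]
Since $\log\det h\le\tr h-p$, this is well defined and
\begin{equation}\label{lower}
p-\tr\Pi(\R)\le\K(\sigma\cdot\one\,|\,\Pi)\le+\infty .
\end{equation}
Let $G(t)=t-1-\log t$, so that $\tr G(Z)=\tr Z-p-\log\det Z$ when $Z$ is similar to a positive definite matrix.

We write $\Sigma\in\Sr_{p,1}(\alpha^-,\alpha^+)$ if the support of $\Sigma$ is bounded and its points outside $[\alpha^-,\alpha^+]$ are isolated. Equivalently, $J$ is bounded with essential spectrum in $[\alpha^-,\alpha^+]$. A sum $\sum_\lambda$ then runs over the eigenvalues of $J$ outside this interval, repeated according to multiplicity.

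\subsubsection{The Hermite case}

Let $\mathcal F_H(x)=\int_2^{|x|}\sqrt{t^2-4}\,dt$ for $|x|\ge2$.

\begin{thm}[\cite{DKS,GNR2}]\label{H}
If $\Sigma\in\Sr_{p,1}(-2,2)$, then in $[0,+\infty]$
\[
\K(\Sigma_\SC\,|\,\Sigma)+\sum_\lambda\mathcal F_H(\lambda)=\sum_{k\ge1}\Big(\tfrac12\tr B_k^2+\tr G(A_kA_k^*)\Big).
\]
For every other $\Sigma$, the series on the right diverges.
\end{thm}

\subsubsection{The Laguerre case}

For $x\ge\tau^+$ and for $0\le x\le\tau^-$ respectively, let
\[
\mathcal F_L(x)=\bigg|\int_{\tau^\pm}^x\frac{\sqrt{(t-\tau^-)(t-\tau^+)}}{\tau t}\,dt\bigg| .
\]

\begin{thm}[\cite{GNR2}]\label{L}
Let $J\ge0$ and $\tau\in(0,1]$. If $\Sigma\in\Sr_{p,1}(\tau^-,\tau^+)$, then in $[0,+\infty]$
\[
\K(\MP(\tau)\cdot\one\,|\,\Sigma)+\sum_\lambda\mathcal F_L(\lambda)=\sum_{k\ge1}\Big(\tau^{-1}\tr G(\zeta_{2k-1})+\tr G(\tau^{-1}\zeta_{2k})\Big).
\]
For every other $\Sigma$ with $J\ge0$, the series on the right diverges.
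\end{thm}

\begin{rem}
The convention on multiplicities is left implicit in the first version of \cite{GNR2} and is spelled out in \cite{GNR3}. It is forced: for $\Sigma=\mu\cdot\one$, all the other terms are $p$ times their scalar values.
\end{rem}

\section{Normalization and truncation}\label{sec3}

\subsection{A common form for the two sum rules}

In the Hermite case, choose the $A_k$ positive definite, which does not affect the series, and set $c=0$, $D_k=A_k$, $C_k=\one$. In the Laguerre case, set $c=\sqrt\tau$ and keep $X,D_k,C_k$ from Section \ref{halfline}, but from now on replace $J$ by $(J-1-\tau)/c$ and $\Sigma$ by its image under the same affine map. Put
\[
y(x)=1+cx+c^2 .
\]
In both cases $A_k=D_kC_k$. In the Laguerre case $y$ is the original variable, and
\begin{equation}\label{lag}
y(J)=XX^*,\qquad y(J_n)=X_nX_n^*,\qquad cB_k=D_k^2+\tau C_{k-1}^2-(1+\tau)\one,
\end{equation}
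where $X_n$ is the corner of $n\times n$ blocks of $X$. In both cases the reference measure and the cost of an eigenvalue become
\[
\sigma(dx)=\frac{\SC(dx)}{y(x)},\qquad F(x)=\bigg|\int_{\pm2}^x\frac{\sqrt{t^2-4}}{y(t)}\,dt\bigg|\quad(\pm x\ge2).
\]
Extended by $0$ on $[-2,2]$, $F$ is a continuous map from $\{y\ge0\}$ to $[0,+\infty]$ which increases away from $[-2,2]$. It is infinite exactly when $0<c<1$ and $y(x)=0$. In the variable $x=2\cos\theta$, $\theta\in[0,\pi]$, the density of $\sigma$ is bounded:
\begin{equation}\label{bounded}
\frac{d\sigma}{d\theta}=\frac2\pi\,\frac{\sin^2\theta}{\sin^2\theta+(c+\cos\theta)^2}\le\frac2\pi .
\end{equation}

Write $\K(\Pi)=\K(\sigma\cdot\one\,|\,\Pi)$ and $\E(J)=\sum_\lambda F(\lambda)$. The left side of either sum rule is $\K(\Sigma)+\E(J)$. By \eqref{zeta}, the right side is the increasing limit $R$ of
\[
R_n=\begin{cases}\displaystyle\sum_{k\le n}\big(\tfrac12\tr B_k^2+\tr G(D_k^2)\big)&\text{(Hermite)},\\[3ex]
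\displaystyle\tau^{-1}\sum_{k\le n}\tr G(D_k^2)+\sum_{k<n}\tr G(C_k^2)&\text{(Laguerre)}.\end{cases}
\]
Here and below, sums over $k$ start at $1$.

\subsection{Eventually free approximations}

Let $J^{(n)}$ be the block Jacobi matrix with diagonal blocks $B_1,\dots,B_n,\zero,\zero,\dots$ and off-diagonal blocks $A_1,\dots,A_{n-1},D_n,\one,\one,\dots$, and let $\Sigma^{(n)}$ be its measure.

In the Laguerre case this amounts to replacing $C_n,D_{n+1},C_{n+1},\dots$ by $\one$. Thus
\[
y(J^{(n)})=X^{(n)}X^{(n)*}\ge0,\qquad X^{(n)}=\begin{pmatrix}X_n&0\\cY&1+cW\end{pmatrix},
\]
where $W$ is the block shift and $\|Y\|=1$. If $c<1$, inverting this triangular matrix gives
\begin{equation}\label{inverse}
\|y(J^{(n)})^{-1}\|^{1/2}=\|(X^{(n)})^{-1}\|\le\frac{1+\|X_n^{-1}\|}{1-c}.
\end{equation}

\begin{prop}\label{entropy}
If $J$ is bounded and $\K(\Sigma)<\infty$, then $\sup_n\K(\Sigma^{(n)})<\infty$. If
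\begin{equation}\label{nevai}
B_k\to\zero,\qquad C_k\to\one,\qquad D_k\to\one,
\end{equation}
then $\K(\Sigma^{(n)})\to\K(\Sigma)$, whether this limit is finite or not.
\end{prop}

\begin{prop}\label{finite}
For every $n\ge1$, $\ \K(\Sigma^{(n)})+\E(J^{(n)})=R_n$.
\end{prop}

\section{Proof of Theorems \ref{H} and \ref{L}: From truncations to sum rules}\label{sec4}

Let $\lambda_j^+(T)$ be the $j$-th largest eigenvalue of $T$ above $2$ and $\lambda_j^-(T)$ the $j$-th smallest below $-2$, with the value $\pm2$ if there is none. The matrix $J^{(n)}$ differs from $J_n\oplus J_\SC$ by an operator of rank $2p$, and $J_n$ is a compression of $J$. For $\Sigma\in\Sr_{p,1}(-2,2)$ the min-max principle therefore gives
\begin{equation}\label{minmax}
F\big(\lambda^\pm_{j+2p}(J^{(n)})\big)\le F\big(\lambda_j^\pm(J_n)\big)\le F\big(\lambda_j^\pm(J)\big)\qquad(j\ge1).
\end{equation}

\medskip\noindent{\bf Suppose that $R<\infty$.}
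Then \eqref{nevai} holds; in the Laguerre case, use \eqref{lag} for $B_k$. Hence $J-J_\SC$ is compact, and $\Sigma\in\Sr_{p,1}(-2,2)$ by Weyl's theorem. Also $\|J^{(n)}-J\|\to0$, so $\lambda_j^\pm(J^{(n)})\to\lambda_j^\pm(J)$ for each $j$. It follows that $\E(J^{(n)})\to\E(J)$: by Fatou's lemma if $\E(J)=\infty$, and by \eqref{minmax} and dominated convergence otherwise. The two propositions now give
\[
\K(\Sigma)+\E(J)=\lim_n\big(\K(\Sigma^{(n)})+\E(J^{(n)})\big)=R .
\]

\medskip\noindent{\bf Suppose that $\Sigma\in\Sr_{p,1}(-2,2)$ and $\K(\Sigma)+\E(J)<\infty$.}
It remains to show that $R<\infty$ in this case. Since $J$ is bounded, so are $(C_k)$ and $(D_k)$ (see \eqref{lag}), and the $J^{(n)}$ are uniformly bounded. If $0<c<1$, finiteness of $\E(J)$ forces $y(J)\ge\delta$ for some $\delta>0$. Then $X_nX_n^*\ge\delta$, and \eqref{inverse} bounds $y(J^{(n)})$ away from $0$ uniformly in $n$. So for every $c\in[0,1]$, $F$ is bounded on the spectra of all the $J^{(n)}$ by one constant $b$. By Proposition \ref{finite} and \eqref{minmax},
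\[
R_n\le\K(\Sigma^{(n)})+\E(J)+4pb,
\]
which is bounded by Proposition \ref{entropy}.\qed

\section{Proof of Proposition \ref{entropy}: Convergence of the entropy}\label{sec5}

For real $x$, let $z=z(x)$ be the continuous solution of $z+z^{-1}=x$ with $|z|\le1$ and $z(2\cos\theta)=e^{i\theta}$ for $\theta\in[0,\pi]$. For a matrix function $q$, we write $q^*\Sigma q$ for the measure $q(x)^*d\Sigma(x)q(x)$. Convergence of measures is tested on continuous functions with compact support.

\begin{lem}\label{weak}
Assume $A_k\to\one$ and $B_k\to\zero$. Let $r_m=p_mS_m-zp_{m-1}T_m$, where $S_m,T_m$ are constant matrices tending to $\one$. Then $r_m^*\Sigma r_m\to\Sigma_\SC$.
\end{lem}

\begin{proof}
If $J=J_\SC$ and $S_m=T_m=\one$, then \eqref{rec} gives $r_m=z^{-m}\one$, so that $r_m^*\Sigma r_m=\Sigma_\SC$ for every $m$. In general, by \eqref{calc},
\begin{align*}
\int f\,r_m^*\,d\Sigma\,r_m={}&S_m^*\,f(J)_{m+1,m+1}\,S_m-S_m^*\,(fz)(J)_{m+1,m}\,T_m\\
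&-T_m^*\,(f\bar z)(J)_{m,m+1}\,S_m+T_m^*\,(f|z|^2)(J)_{m,m}\,T_m .
\end{align*}
Since $J-J_\SC$ is compact, so is $g(J)-g(J_\SC)$ for every polynomial $g$, and hence for every continuous $g$. The $(j,k)$ block of a compact operator tends to $\zero$ as $j,k\to\infty$. So the expression above differs by $o(1)$ from its value in the free case.
\end{proof}

Define
\[
q_n=p_nC_n-zp_{n-1}D_n .
\]
We first apply the lemma to $J^{(n)}$, with $n$ fixed. Mark its coefficients and polynomials with a tilde, and let $r_m=\tilde p_m-z\tilde p_{m-1}\tilde A_m$. By \eqref{rec}, $\tilde p_{n-1}=p_{n-1}$ and $\tilde p_nD_n=p_nA_n^*=p_nC_nD_n$, so $r_n=q_n$. For $m\ge n$,
\[
r_{m+1}=(x-z)\tilde p_m-\tilde p_{m-1}\tilde A_m=z^{-1}r_m .
\]
On $(-2,2)$ we have $|z|=1$, so the measure $r_m^*\Sigma^{(n)}r_m$ does not depend on $m\ge n$ there. It therefore equals its limit:
\begin{equation}\label{BS}
q_n^*\Sigma^{(n)}q_n=\Sigma_\SC\qquad\text{on }(-2,2).
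\end{equation}

The function $\det q_n$ is a Laurent polynomial in $z$, and it is not zero by \eqref{BS}. Hence, by \eqref{bounded}, the integral
\[
L_n=\int\log|\det q_n|^2\,d\sigma
\]
converges absolutely. So does $\K(\Sigma_\SC)=-p\int\log y\,d\sigma$. If $\Pi$ has density $h$, then $q_n^*\Pi q_n$ has density $q_n^*hq_n$, and so $\K(q_n^*\Pi q_n)=\K(\Pi)-L_n$. Taking $\Pi=\Sigma^{(n)}$ and then $\Pi=\Sigma$, we obtain
\begin{equation}\label{shift}
\K(\Sigma^{(n)})=\K(\Sigma_\SC)+L_n,\qquad \K(q_n^*\Sigma q_n)=\K(\Sigma)-L_n .
\end{equation}
The sum of these two equalities is \eqref{balance}.

By orthonormality and $|z|\le1$, the trace of the total mass of $q_n^*\Sigma q_n$ is at most $2\tr(C_n^2+D_n^2)$. If $J$ is bounded, this is bounded in $n$, so $\K(q_n^*\Sigma q_n)$ is bounded below by \eqref{lower}. The first assertion follows from \eqref{balance}.

Now assume \eqref{nevai}. Then $\Sigma^{(n)}\to\Sigma$ because $\|J^{(n)}-J\|\to0$, and $q_n^*\Sigma q_n\to\Sigma_\SC$ by Lemma \ref{weak}. Semicontinuity (Lemma \ref{lsc}) gives
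\[
\liminf_n\K(\Sigma^{(n)})\ge\K(\Sigma),\qquad\liminf_n\K(q_n^*\Sigma q_n)\ge\K(\Sigma_\SC).
\]
If $\K(\Sigma)=\infty$, the first inequality suffices. Otherwise, by \eqref{balance}, the second says that $\limsup_n\K(\Sigma^{(n)})\le\K(\Sigma)$.\qed

\section{Proof of Proposition \ref{finite}: The eventually free case}\label{sec6}

\subsection{One polynomial and its roots}

Let $Q=\diag(\zero,\dots,\zero,D_n^2)$, with $n$ blocks. For complex $z\ne0$, set $x=z+z^{-1}$ and $M(z)=x-J_n-zQ$. Factor the real polynomial $\Delta(z)=\det(zM(z))$ as
\begin{equation}\label{Delta}
\Delta(z)=\det\big(1-zJ_n+z^2(1-Q)\big)=\prod_j(1-w_jz).
\end{equation}
We express both spectral terms through the $w_j$.

\medskip\noindent{\bf The entropy.}
By \eqref{rec}, $(p_0,\dots,p_{n-1})M(z)=(\zero,\dots,\zero,q_nD_n)$. As $p_0=\one$, substituting this row for the first block row of $M(z)$ does not change the determinant. Deleting the first block row and the last block column leaves a block triangular matrix with diagonal $-A_1^*,\dots,-A_{n-1}^*$. Hence, for $|z|=1$,
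\[
\log|\det q_n|^2=\log|\Delta(z)|^2-\Lambda_n,\qquad\Lambda_n=\sum_{k\le n}\log\det D_k^2+\sum_{k<n}\log\det C_k^2 .
\]
Moreover $|\Delta(z)|^2=|\Delta(z)\Delta(z^{-1})|=\prod_j|1-w_jx+w_j^2|$. Put
\[
\Phi(w)=\int\log|1-wx+w^2|\,\sigma(dx).
\]
Then $\K(\Sigma_\SC)=-p\Phi(-c)$, and \eqref{shift} gives
\begin{equation}\label{Kroots}
\K(\Sigma^{(n)})=\sum_j\Phi(w_j)-p\Phi(-c)-\Lambda_n .
\end{equation}

\medskip\noindent{\bf The eigenvalues.}
Let $0<|z|<1$. A square summable $\xi$ satisfies the rows of $J^{(n)}\xi=x\xi$ beyond the $n$-th exactly when $\xi_{n+k}=z^kD_n\xi_n$ for all $k\ge1$. The first $n$ rows then say that $(\xi_1,\dots,\xi_n)\in\ker M(z)$. Thus
\[
d:=\dim\ker M(z)=\dim\ker(J^{(n)}-x).
\]
If $d>0$, then $x$ is real, hence so is $z$, and $M'(z)=1-z^{-2}-Q$ is negative definite. Expanding the determinant in an eigenbasis of $M(z)$ gives $\det M(z+t)=at^d+O(t^{d+1})$. Here $a$ is the product of the nonzero eigenvalues of $M(z)$ times the determinant of the compression of $M'(z)$ to $\ker M(z)$, so $a\ne0$. Therefore the $w_j$ with $|w_j|>1$ are real, and the numbers $w_j+w_j^{-1}$ list the eigenvalues of $J^{(n)}$ outside $[-2,2]$ with their multiplicities. At these points $y>0$: use \eqref{inverse} if $0<c<1$, and $2+J^{(n)}\ge0$ if $c=1$.

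\medskip\noindent{\bf The contribution of one root.}
Define
\[
\varphi(w)=\tfrac12\operatorname{Re}w^2\quad(c=0),\qquad
\varphi(w)=c^{-1}\operatorname{Re}w-(c^{-2}-1)\log|1+cw|\quad(c>0).
\]
When $c=1$, terms with the factor $c^{-2}-1=\tau^{-1}-1$ are omitted, here and below. We claim that
\begin{equation}\label{root}
\varphi(w)=\begin{cases}\Phi(w)&\text{if }|w|\le1,\\
\Phi(w)+F(w+w^{-1})&\text{if $w$ is real, $|w|>1$ and $y(w+w^{-1})>0$.}\end{cases}
\end{equation}

The Chebyshev polynomials $U_k=\sin((k+1)\theta)/\sin\theta$ are orthonormal for $\SC$, and $1/y=\sum_{k\ge0}(-c)^kU_k$ for $c<1$. Hence $\int U_k\,d\sigma=(-c)^k$ for $k\ge0$. This extends to $c=1$ by \eqref{bounded} and dominated convergence. For $|w|\le1$ we have, in $L^2(d\theta)$ and with $U_{-1}=0$,
\[
\log|1-wx+w^2|=-\operatorname{Re}\sum_{k\ge1}\frac{w^k}k\,2\cos k\theta=-\operatorname{Re}\sum_{k\ge1}\frac{w^k}k\,(U_k-U_{k-2}).
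\]
By \eqref{bounded} we may integrate term by term, which gives the first case:
\[
\Phi(w)=\operatorname{Re}\Big(cw+(1-c^2)\sum_{k\ge2}(-c)^{k-2}\frac{w^k}k\Big)=\varphi(w).
\]
In the second case, $\Phi(w)=2\log|w|+\Phi(1/w)=2\log|w|+\varphi(1/w)$. On the real line $\varphi'(w)=(w+c)/(1+cw)$ for every $c$, so
\[
\frac d{dw}\Big(\varphi(w)-\varphi(1/w)-2\log|w|\Big)=\frac{(w^2-1)^2}{w^3\,y(w+w^{-1})}=\frac d{dw}F(w+w^{-1}).
\]
Both differentiated functions vanish at $w=\pm1$. This proves \eqref{root}.

Adding the eigenvalue terms to \eqref{Kroots}, we arrive at
\begin{equation}\label{master}
\K(\Sigma^{(n)})+\E(J^{(n)})=\sum_j\varphi(w_j)-p\varphi(-c)-\Lambda_n .
\end{equation}
Finally, the coefficients of $z$ and $z^2$ in the logarithm of \eqref{Delta} give
\begin{equation}\label{newton}
\sum_jw_j=\tr J_n,\qquad\tfrac12\sum_jw_j^2=\tfrac12\tr J_n^2+\tr D_n^2-np .
\end{equation}

\subsection{Hermite block case}

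Here $\varphi(-c)=0$, and $\sum_j\varphi(w_j)=\sum_{k\le n}(\frac12\tr B_k^2+\tr D_k^2-p)$ by \eqref{newton}. Subtracting $\Lambda_n=\sum_{k\le n}\log\det D_k^2$ shows that the right side of \eqref{master} is $R_n$.

\subsection{Laguerre block case}

By \eqref{lag}, $\Delta(-c)=\det(X_nX_n^*-\tau Q)$. Subtracting $\tau Q$ from $X_nX_n^*$ amounts to multiplying the last diagonal block of $X_n$ by $\sqrt{1-\tau}$. Therefore
\[
\prod_j(1+cw_j)=(1-\tau)^p\prod_{k\le n}\det D_k^2 .
\]
By \eqref{newton} and \eqref{lag},
\[
c^{-1}\sum_jw_j=\tau^{-1}\sum_{k\le n}(\tr D_k^2-p)+\sum_{k<n}(\tr C_k^2-p)-p .
\]
Since $\varphi(-c)=-1-(\tau^{-1}-1)\log(1-\tau)$, the right side of \eqref{master} equals
\[
\tau^{-1}\sum_{k\le n}(\tr D_k^2-p)+\sum_{k<n}(\tr C_k^2-p)-(\tau^{-1}-1)\sum_{k\le n}\log\det D_k^2-\Lambda_n ,
\]
which is $R_n$.\qed

\section{Appendix: Semicontinuity of the entropy}

The following fact is standard (see \cite[Section 5]{KS} for $p=1$, and \cite{DKS} for matrix measures). We prove it for our $\sigma$.

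\begin{lem}\label{lsc}
If $\Pi_n\to\Pi$ are finite nonnegative matrix measures, then $\K(\Pi)\le\liminf_n\K(\Pi_n)$.
\end{lem}

\begin{proof}
Let $h_n,h$ be the densities with respect to $\sigma$. Cut $[-2,2]$ into $m$ closed intervals $I$ of equal length, and let $g_m=\Pi(I)/\sigma(I)$ in the interior of each $I$. The function $\log\det$ is concave, increasing and continuous from the nonnegative matrices to $[-\infty,\infty)$. If $f\ge1_I$ is continuous with compact support, Jensen's inequality gives
\[
\int_I\log\det h_n\,d\sigma\le\sigma(I)\log\det\Big(\frac1{\sigma(I)}\int f\,d\Pi_n\Big).
\]
Let $n\to\infty$, then $f\downarrow1_I$, and sum over $I$:
\[
\limsup_n\big(-\K(\Pi_n)\big)\le\int\log\det g_m\,d\sigma .
\]
As $m\to\infty$, $g_m\to h$ almost everywhere by Lebesgue's differentiation theorem. The positive parts $\log^+\det g_m$ are uniformly integrable, because $(\log^+\det g_m)^2\le p^2\tr g_m$ and $\int\tr g_m\,d\sigma\le2\tr\Pi(\R)$. With Fatou's lemma for the negative parts, we conclude that $\limsup_m\int\log\det g_m\,d\sigma\le-\K(\Pi)$.
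\end{proof}

\begin{thebibliography}{NPVY05}

\bibitem[BSZ18]{BSZ} J.~Breuer, B.~Simon and O.~Zeitouni. Large deviations and sum rules for spectral theory: a pedagogical approach. {\em J. Spectr. Theory} 8 (2018), 1551--1581.

\bibitem[Cas75]{Case} K.~M. Case. Orthogonal polynomials. II. {\em J. Math. Phys.} 16 (1975), 1435--1440.

\bibitem[DKS10]{DKS} D.~Damanik, R.~Killip and B.~Simon. Perturbations of orthogonal polynomials with periodic recursion coefficients. {\em Ann. of Math.} 171 (2010), 1931--2010.

\bibitem[DPS08]{DPS} D.~Damanik, A.~Pushnitski and B.~Simon. The analytic theory of matrix orthogonal polynomials. {\em Surv. Approx. Theory} 4 (2008), 1--85.

\bibitem[DS06]{DS} D.~Damanik and B.~Simon. Jost functions and Jost solutions for Jacobi matrices, I. {\em Invent. Math.} 165 (2006), 1--50.

\bibitem[DSt02]{DeSt} H.~Dette and W.~J. Studden. Matrix measures, moment spaces and Favard's theorem for the interval $[0,1]$ and $[0,\infty)$. {\em Linear Algebra Appl.} 345 (2002), 169--193.

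\bibitem[GNR16a]{GNR1} F.~Gamboa, J.~Nagel and A.~Rouault. Sum rules via large deviations. {\em J. Funct. Anal.} 270 (2016), 509--559.

\bibitem[GNR16b]{GNR2} F.~Gamboa, J.~Nagel and A.~Rouault. Sum rules and large deviations for spectral matrix measures. arXiv:1601.08135.

\bibitem[GNR18]{GNR3} F.~Gamboa, J.~Nagel and A.~Rouault. Sum rules and large deviations for spectral matrix measures in the Jacobi ensemble. arXiv:1811.06311.

\bibitem[KS03]{KS} R.~Killip and B.~Simon. Sum rules for Jacobi matrices and their applications to spectral theory. {\em Ann. of Math.} 158 (2003), 253--321.

\bibitem[Koz11]{Ko} R.~Kozhan. Jost asymptotics for matrix orthogonal polynomials on the real line. arXiv:1104.0460.

\bibitem[Mis26]{M} B.~Missaoui. Killip-Simon sum rules at infinite spectral multiplicity. arXiv:2612.15714.

\bibitem[NPVY05]{NPVY} F.~Nazarov, F.~Peherstorfer, A.~Volberg and P.~Yuditskii. On generalized sum rules for Jacobi matrices. {\em Int. Math. Res. Not.} (2005), 155--186. arXiv:math/0311469.

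\bibitem[Nev79]{N} P.~Nevai. Orthogonal polynomials. {\em Mem. Amer. Math. Soc.} 18 (1979), no.~213.

\bibitem[Sim04]{S04} B.~Simon. A canonical factorization for meromorphic Herglotz functions on the unit disk and sum rules for Jacobi matrices. {\em J. Funct. Anal.} 214 (2004), 396--409.

\bibitem[Sim05]{S05} B.~Simon. {\em Orthogonal Polynomials on the Unit Circle}, Parts 1 and 2. American Mathematical Society, 2005.

\bibitem[Sim11]{S11} B.~Simon. {\em Szeg\H{o}'s Theorem and Its Descendants}. Princeton University Press, 2011.

\bibitem[SZ03]{SZ} B.~Simon and A.~Zlato\v{s}. Sum rules and the Szeg\H{o} condition for orthogonal polynomials on the real line. {\em Comm. Math. Phys.} 242 (2003), 393--423.

\end{thebibliography}

\end{document}
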